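\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Global vacuum of the conformal factor\\[2mm] in the $1/N$ expansion}

\vspace{10mm}
{\bf Abstract}
\end{center}

The large-$N$ effective action of four-dimensional gravity with massive fermions is minimized over all smooth conformal metrics of given volume on $S^4$. We prove that the massive fermion action, measured from its round value, is bounded below by a fixed negative multiple of the massless one, uniformly in the mass and the volume. The round metric is therefore the unique global vacuum, for every mass and volume, once the anomaly-induced term exceeds a universal threshold. Without that term the same holds for light fermions, which extends the theorem of Branson, Chang and Yang, and for any given mass and volume if the $R^2$ coupling is large enough. Above the threshold the vacuum energy is known at all volumes, and it shows no logarithmic screening of the cosmological constant.

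\newpage

The conformal factor responds to the trace of the stress tensor, and it has long been suspected of controlling the cosmological constant at large distances \cite{AM,Pol}. Elizalde and Odintsov \cite{EO} proposed to study it in the $1/N$ expansion. They coupled $R^2$ gravity to $N$ massive fermions, rewrote the conformal sector as a flat-space Yukawa model, and computed the potential of a constant conformal factor with a flat cutoff. From the beta functions of that model they inferred a logarithmic infrared decay of the cosmological constant. They also suggested adding the anomaly-induced action. This leaves open whether the vacuum is homogeneous, and whether its energy is screened when the regularization is covariant.

The covariant action of a massive field is known on spaces of constant curvature (see the review \cite{IMO}). It is also known to second order around flat space, where decoupling has been established \cite{GS,FV}, and for scalars to second order around the sphere \cite{Kol}. Such expansions cannot locate a global minimum. The closest global result is that of Branson, Chang and Yang \cite{BCY}: the round metric maximizes the \emph{massless} Dirac determinant in its conformal class on $S^4$, at fixed volume. A related extremal question for massive fields in $2+1$ dimensions was studied perturbatively and numerically in Ref.~\cite{FWW}. We know of no global result for massive fermions in four dimensions.

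In this letter we prove one, and use it to find the large-$N$ vacuum of the model of Ref.~\cite{EO} with no ansatz for the conformal factor and no derivative expansion. The main estimate is uniform in the volume, as the infrared limit requires.

Let $g_0$ be the unit round metric on $S^4\subset\mathbb R^5$, with measure $dx$, volume $\omega=8\pi^2/3$ and average $\av{\cdot}$. We consider smooth metrics $g=e^{2\sigma}g_0$ and define $r$ by $\Vol g=\omega r^4$. For the self-adjoint Dirac operator $D$ put
\begin{equation}
k(t,x)=\tr e^{-tD^2}(x,x)-\frac{a_0}{t^2}-\frac{a_1}{t}-a_2 .
\end{equation}
Here $a_0=1/4\pi^2$, $a_1=-R/48\pi^2$ and $a_2$ are the heat coefficients \cite{Gil}. With $\cP=\Delta^2-2\Delta$ the Paneitz operator of $g_0$,
\begin{equation}
a_2e^{4\sigma}=\frac{44(6+\cP\sigma)-\frac{14}{3}e^{4\sigma}\Delta_gR}{5760\pi^2},
\qquad a:=\int a_2\,dv_g=\frac{11}{90}. \label{a2}
\end{equation}
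The renormalized actions of one Dirac field of mass $m>0$ and of one massless field are
\begin{equation}
\Gamma_m[g]=\frac12\int_0^\infty\frac{dt}{t}\,e^{-m^2t}\int k\,dv_g,
\qquad \Gamma_0[g]=-\frac12\ln\det D^2 .
\end{equation}
All determinants are zeta-regularized. A Mellin transform gives
\begin{equation}
-\tfrac12\ln\det(D^2+m^2)=\Gamma_m-a\ln m
+\tfrac12\int\left[a_0m^4(\tfrac34-\ln m)+a_1m^2(2\ln m-1)\right]dv_g . \label{zeta}
\end{equation}
The local terms are absorbed in the gravitational couplings, and the Weyl term vanishes. With $N$ massive and $qN$ massless fermions, the Euclidean effective action is
\begin{equation}
S=N\left\{\int(\lambda+ZR+\beta R^2)\,dv_g+\Gamma_m+q\Gamma_0\right\}. \label{S}
\end{equation}
For $q=0$ this is the four-dimensional model of Ref.~\cite{EO}, and $q>0$ adds the anomaly-induced action. For $Z>0$ the conformal factor has a kinetic term of the standard sign, as in the phase where infrared screening was found. By the large-$N$ vacuum we mean the minimizer of $S$ at fixed volume. (The volume must be fixed, since $\Gamma_m\sim a\ln r$ as $r\to0$.)

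Write $\wh X=X[g]-X[r^2g_0]$. By Ref.~\cite{BCY}, $\wh\Gamma_0\ge0$, with equality only for round metrics. Our result is the following.

\medskip
\noindent{\bf Theorem.} {\it There are a universal constant $C_0$ and a finite nondecreasing function $K$, with $K(x)\to0$ as $x\to0$, such that for every $m>0$ and every smooth $\sigma$
\begin{align}
\wh\Gamma_m&\ge-C_0\,\wh\Gamma_0, \label{A}\\
\wh\Gamma_m&\ge\wh\Gamma_0-K(mr)\min\left(\wh\Gamma_0,\wh\Gamma_0^{\,3/4}\right). \label{B}
\end{align}
Let $Z,\beta,q\ge0$. The minimizers of $S$ at volume $\omega r^4$ are exactly the round metrics in each of these cases:

\noindent{\rm(i)} $q>C_0$, with $m$ and $r$ arbitrary;

\noindent{\rm(ii)} $mr$ is so small that $K(mr)<1$;

\noindent{\rm(iii)} $\beta$ exceeds a finite threshold depending only on $mr$.}
\medskip

Below, $c$ and $C$ are positive constants independent of $\sigma$. The notation $X\lesssim Y$ means $X\le CY$, and $X\approx Y$ means that both $X\lesssim Y$ and $Y\lesssim X$. The Hardy--Littlewood maximal operator is $\cM$.

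We first recall the massless case. Integration of the anomaly (\ref{a2}) gives \cite{BCY}
\begin{equation}
\Gamma_0[g]=\Gamma_0[g_0]+a\av\sigma+\frac{11}{1080}\av{\sigma\cP\sigma}+\frac{7\cR}{103680\pi^2}, \label{G0}
\end{equation}
where $\cR=\int R^2dv_g-384\pi^2$ can be written in two ways,
\begin{equation}
\cR=36\int\left[(\Delta\sigma+|\nabla\sigma|^2)^2-4|\nabla\sigma|^2\right]dx
=\int\Big(R-\frac{12}{r^2}\Big)^2dv_g+\frac{24}{r^2}\,\mathcal Y . \label{R}
\end{equation}
Here $\mathcal Y=\int R\,dv_g-32\pi^2r^2$ is nonnegative by the sharp Sobolev inequality. The inequalities of Jensen and Beckner \cite{Bec} read
\begin{equation}
0\le12(\ln r-\av\sigma)\le\av{\sigma\cP\sigma}. \label{Bec}
\end{equation}
A M\"obius transformation always achieves $\int x\,e^{4\sigma}dx=0$. In this gauge the right side of (\ref{Bec}) may be multiplied by a fixed number less than one \cite{WX}; the value $1/2$ is obtained in Ref.~\cite{GLWY}. Hence $\wh\Gamma_0$ controls $\int(\Delta\sigma)^2$, and by (\ref{R}) also $\int|\nabla\sigma|^4$. In this gauge, therefore,
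\begin{equation}
\wh\Gamma_0\approx E:=\int\left(|\nabla^2\sigma|^2+|\nabla\sigma|^2+|\nabla\sigma|^4\right)dx . \label{E}
\end{equation}
The bound $\wh\Gamma_0\lesssim E$ holds in any gauge.

Next we record the response of the massive action to a variation $\delta\sigma=\phi$. Conformal covariance gives $\delta\Tr e^{-tD^2}=-2t\partial_t\Tr\phi e^{-tD^2}$, so that
\begin{equation}
\delta\Gamma_m=\int\phi\,\cT_g\,dv_g=:\int\phi\,\Theta[\sigma]\,dx,
\qquad \cT_g(x)=-m^2\int_0^\infty e^{-m^2t}k(t,x)\,dt . \label{T}
\end{equation}
For constant $v$ let $\gamma(v)=\Gamma_m[e^{2v}g_0]$. On the unit sphere $|k|\lesssim\min(t,1)$. Thus $\gamma'$ and $\gamma''$ are bounded, and $|\gamma'(v)|\lesssim(me^v)^{-2}$.

We shall use three standard facts for metrics of bounded geometry, that is, with bounds on the curvature and its derivatives and a lower bound on the injectivity radius \cite{CGT,BGV}. First, with $d$ the distance,
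\[
|\nabla^ne^{-tD^2}(x,y)|\lesssim(1+t^{-2-n/2})\,e^{-cd^2/t}.
\]
Second, the short-time expansion is uniform and can be differentiated with respect to a parameter of the metric, with remainders controlled by finitely many derivatives. Third, if the geometry is bounded on a ball of radius $\varrho\gtrsim1$ about $x$, any change of the metric outside the ball changes $k(t,x)$ by $O(e^{-c\varrho^2/t})$. This follows from finite propagation speed.

The proof has three steps. We compare $g$ with a background $h$ of bounded geometry, we construct a suitable $h$ from $g$, and we deform $h$ to a round metric.

\medskip
\emph{The first step is the comparison.} Let $h$ be a conformal metric of bounded geometry, whose balls of radius $d$ have volume $\lesssim e^{\kappa d}$. In this step all norms, derivatives and integrals refer to $h$. Suppose that the heat kernel $G_t$ of $H=D_h^2+m^2$ obeys
\begin{equation}
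|G_t(x,y)|\lesssim t^{-2}\exp\left[-cd^2/t-(\kappa+1)d\right]. \label{Gt}
\end{equation}
By the Gaussian bound, this holds once $m$ is large in terms of the geometric bounds. For $h=g_0$ it holds for all $m\ge0$, because $D^2\ge4$.

Let $g=u^2h$ with $u=e^\tau$. Cover the manifold, with bounded overlap, by balls $B$ of a fixed small radius, and assume $\int_Bu^4\lesssim1$ for each. Set
\[
e_B=\int_B\left[(u^2-1)^2+|\nabla\tau|^2+|\nabla^2\tau|^2+|\nabla\tau|^4\right].
\]
We claim that
\begin{equation}
(\Gamma_m-\Gamma_0)[g]-(\Gamma_m-\Gamma_0)[h]\ge\int(u-1)(\cT_h-a_2[h])-C_m\sum_B\min(e_B,e_B^{3/4}). \label{comp}
\end{equation}

To prove this we pass to the Yukawa form of the theory. For a positive function $M$ let $A=D_h+iM$ and $W(h,M)=-\frac12\ln\det A^*A$. Then $A^*A=D_h^2+M^2+i\,\mathrm{cl}(dM)$, where $\mathrm{cl}$ is Clifford multiplication. This operator is positive, and chirality conjugates it to $AA^*$. Under $(h,M)\to(e^{2\phi}h,e^{-\phi}M)$ the operator $A$ becomes $e^{-\phi/2}Ae^{-\phi/2}$, up to unitary equivalence. Hence $\delta W$ is the integral of $\phi$ against the $t^0$ heat coefficient of $A^*A$, which is \cite{Gil}
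\[
a_2+\frac1{16\pi^2}\left[2M^4+2|\nabla M|^2+\tfrac13RM^2-\tfrac23\Delta M^2\right].
\]
Take $M=mu$ and integrate along $(e^{2v\tau}h,e^{-v\tau}M)$, $0\le v\le1$. This gives the exact identity
\begin{multline}
W(g,m)=W(h,M)+\Gamma_0[g]-\Gamma_0[h]\\
+\frac1{16\pi^2}\int\left[\tau\left(2M^4+2|\nabla M|^2+\tfrac13R_hM^2\right)+\tfrac53|\nabla M|^2\right]. \label{Weyl}
\end{multline}

We bound $W(h,M)$ by low orders of perturbation theory, in the spirit of Seiler's determinant estimates \cite{Sei}. Put $U=M^2-m^2+i\,\mathrm{cl}(dM)$, a Hermitian potential, and $\Phi(v)=-\frac12\ln\det(H+vU)$. For $0\le v\le1$ the operator $H+vU$ is a convex combination of positive operators. Therefore $\Phi''''=3\Tr[(H+vU)^{-1}U]^4\ge0$, and
\begin{equation}
W(h,M)-W(h,m)\ge\Phi'(0)+\tfrac12\Phi''(0)-\tfrac16\Tr(H^{-1}U)^3 . \label{Tay}
\end{equation}
The regularized diagonal of $H^{-1}$ is bounded and preserves chirality. So $\Phi'(0)$ is the integral of $M^2-m^2$ against a bounded function independent of $u$.

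For the cubic term, (\ref{Gt}) gives $|H^{-1}(x,y)|\lesssim d^{-2}e^{-(\kappa+1)d}$. In a triangle with longest side $d_3$ we have $d_3^{-2}\le d_1^{-1}d_2^{-1}$. If $I$ is the operator with kernel $d^{-3}e^{-(\kappa+1)d}$, it follows that
\begin{equation}
|\Tr(H^{-1}U)^3|\lesssim\int|U|\,(I|U|)^2 . \label{cub}
\end{equation}

The quadratic term contains a logarithm that must cancel against (\ref{Weyl}). Define
\[
Y(t,x)=t\int_0^tdt'\int\tr\left[U(x)G_{t'}(x,y)U(y)G_{t-t'}(y,x)\right]dv_h(y),
\]
whose limit at $t=0$ is $Y_0=\tr U^2/16\pi^2$. Duhamel's formula and a Mellin transform give, for any positive function $T(x)$,
\begin{equation}
\Phi''(0)=\frac12\int\left[(\gamma_E+\ln T)Y_0+\int_0^T(Y-Y_0)\frac{dt}t+\int_T^\infty Y\frac{dt}t\right], \label{quad}
\end{equation}
with $\gamma_E$ Euler's constant. As in Hedberg's method \cite{Hed}, we choose the splitting point by point: $T=\max(1,u)^{-2}$. By (\ref{Gt}),
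\[
t\int_0^t|G_{t'}||G_{t-t'}|\,dt'\lesssim t^{-1}d^{-2}e^{-cd^2/t-(\kappa+1)d}.
\]
Integrating this with $dt/t$ over $t>T$ gives at most $CT^{-1/2}$ times the kernel of $I$. The same bound holds for $t<T$ when $y$ lies outside a fixed normal ball about $x$. Inside that ball, use the radial frame and replace $U(y)$ by $U(x)$. This changes $Y$ by $O(\sqrt t\,|U|\,\cM|\nabla U|)$, where $\cM$ involves only bounded radii. Replacing then $G_t$ by the Euclidean Gaussian yields $Y_0+O(\sqrt t\,|U|^2)$. The two $t$-integrals in (\ref{quad}) are thus bounded by a constant times
\begin{equation}
|U|^2+\sqrt T\,|U|\,\cM|\nabla U|+(1+u)\,|U|\,I|U| . \label{err}
\end{equation}

Since $\tr U^2=4(M^2-m^2)^2+4|\nabla M|^2$, the term with $\ln T$ in $\frac12\Phi''(0)$ combines with the first two terms under the integral in (\ref{Weyl}) into
\[
\frac1{8\pi^2}\int\left[m^4\left(u^4\tau-(u^2-1)^2\tau_+\right)-m^2u^2\tau_-|\nabla\tau|^2\right],
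\qquad\tau_\pm=\max(\pm\tau,0).
\]
For all $u>0$, the factor multiplying $m^4$ is $u-1+O((u^2-1)^2)$, and $u^2\tau_-$ is bounded. The other local terms in (\ref{zeta}), (\ref{Weyl}), (\ref{quad}) and $\Phi'(0)$ have the same structure. Each is a multiple of $u-1$, with coefficient independent of $u$, plus $O\big((u^2-1)^2+(1+u^2)|\nabla\tau|^2\big)$.

It remains to sum the errors. Let $\varepsilon_B=\min(e_B^{1/2},e_B^{1/4})$. The Sobolev and H\"older inequalities and $\|u\|_{L^4(B)}\lesssim1$ give, on $B$,
\[
\|\nabla\tau\|_4+\|u-1\|_4+\|U\|_2+\|\sqrt T\,U\|_4\lesssim\varepsilon_B,
\qquad\|\nabla U\|_{4/3}\lesssim e_B^{1/2}.
\]
The operator $\cM$ is bounded on $L^{4/3}$. The Hardy--Littlewood--Sobolev inequality gives
\[
\|I|U|\|_{L^4(B)}\lesssim\sum_{B'}e^{-(\kappa+1)d(B,B')}\varepsilon_{B'},
\]
and these weights have bounded row sums. Each of $\varepsilon_B^2$, $\varepsilon_B^3$ and $\varepsilon_Be_B^{1/2}$ is at most $\min(e_B,e_B^{3/4})$. A product involving different balls is bounded by its value for the ball with the largest $e_B$. Hence (\ref{cub}), (\ref{err}) and the local errors are bounded by the sum in (\ref{comp}).

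We have obtained (\ref{comp}) with some coefficient of $u-1$ that is independent of $u$. Applying it to $\pm\epsilon\tau$ with $\epsilon\to0$ identifies that coefficient with the first variation $\cT_h-a_2[h]$. For $h=g_0$ the constant $C_m$ is locally bounded. It is $O(m^2|\ln m|)$ as $m\to0$, because $U$ carries a factor $m$.

This already proves (\ref{B}). Take $h=g_0$, mass $mr$ and $u=e^\sigma/r$, so that $\av{u^4}=1$. The Poincar\'e--Sobolev inequality gives $\|u-1\|_4^2\lesssim\|\nabla u\|_2^2\lesssim\|\nabla\sigma\|_4^2\lesssim E$, whence $\sum e_B\lesssim E$. The number of balls is fixed. The coefficient of $u-1$ is a bounded constant that tends to zero with $mr$, and
\[
4|\av{u-1}|=\av{u^4-4u+3}\le3\av{(u^2-1)^2}\lesssim\min(E,1).
\]
Now use (\ref{E}).

\medskip
\emph{The second step is the construction of $h$.} Inequality (\ref{A}) is scale invariant, so we may give $m$ any fixed value. By (\ref{B}) we may then assume $\Vol g\ge2$. From here on, balls and derivatives refer to $g_0$ unless stated otherwise.

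Define $\ell(x)<\pi$ by $\Vol_gB(x,\ell(x))=1$. This scale function, of the kind used by Fefferman and Phong \cite{Fef}, is 1-Lipschitz. Choose a Whitney covering by balls $B_j=B(x_j,\ell_j/5)$, where $\ell_j=\ell(x_j)$, whose doubles $2B_j$ have bounded overlap. Let $\chi_j$ be a subordinate partition of unity with $|\nabla^n\chi_j|\lesssim\ell_j^{-n}$. Let $E_j$ be the integral (\ref{E}) over $2B_j$, and let $\sigma_j$ be the mean of $\sigma$ there. Jensen's inequality gives $\sigma_j+\ln\ell_j\le C$.

Call $j$ \emph{good} if $E_j\le1$ and $\sigma_j+\ln\ell_j\ge-C_1$, and \emph{bad} otherwise. For a large universal $C_1$ we claim that
\begin{equation}
\#\{\text{bad }j\}\lesssim E . \label{count}
\end{equation}
For the indices with $E_j>1$ this follows from bounded overlap. For the others, project the dyadic cubes of $\partial[-1,1]^5$ radially onto $S^4$. For a cube $Q$ of side $s_Q$ let $Q^*$ be the concentric ball of radius $Cs_Q$, and put
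\[
\varphi(Q)=\ln s_Q+\operatorname{mean}_Q\sigma,\qquad
\alpha(Q)=s_Q\operatorname{mean}_{Q^*}|\nabla\sigma| .
\]
For $x\in Q$ we have $\alpha(Q)\lesssim s_Q\,\cM|\nabla\sigma|(x)$. Summing a geometric series at each $x$ gives, for fixed $\epsilon>0$ (compare Ref.~\cite{RS}),
\begin{equation}
\sum_{\alpha(Q)\ge\epsilon}\alpha(Q)\lesssim\int(\cM|\nabla\sigma|)^4dx\lesssim E . \label{osc}
\end{equation}
To each $j$ we can assign a cube $Q_j$ of side $\approx\ell_j$, with $2B_j\subset Q_j^*$ and $\Vol_gQ_j\ge c$. Each cube is used boundedly many times. If $\sigma_j+\ln\ell_j<-C_1$, the Poincar\'e inequality shows that either $\alpha(Q_j)\ge\epsilon$ or $\varphi(Q_j)\le C-C_1$. The first alternative is counted by (\ref{osc}).

For the second, note that the cubes with $\Vol_gQ\ge c$ form a finite forest. Partition it into descending chains, each ending in a leaf. Trudinger's inequality on a leaf gives $\varphi\ge-C-C\int_{\rm leaf}|\nabla\sigma|^4$. Passing to a parent $Q$ raises $\varphi$ by at least $\ln2-C\alpha(Q)$. So if $\epsilon$ is small, the cube $n$ steps above the leaf has
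\[
\varphi\ge\frac n2-C-CX,\qquad
X=\int_{\rm leaf}|\nabla\sigma|^4dx+\sum_{Q\in\text{chain},\ \alpha(Q)\ge\epsilon}\alpha(Q).
\]
For large $C_1$, the condition $\varphi\le C-C_1$ forces $n+1\lesssim X$. Each chain therefore contains $O(X)$ such cubes. The leaves are disjoint, so the sum of $X$ over the chains is $O(E)$. This proves (\ref{count}).

For good $j$ put $\delta_j=E_j^{1/2}$, and let $p_j$ be the function, affine in normal coordinates at $x_j$, with the same mean value and mean gradient as $\sigma$ on $2B_j$. For bad $j$ put $\delta_j=1$ and $p_j=-\ln\ell_j$. Define
\[
\eta=\sum_j\chi_jp_j,\qquad h=e^{2\eta}g_0,\qquad\tau=\sigma-\eta,\qquad
f=\sum_j\delta_j\ell_j^{-2}\,1_{B_j}.
\]
For good $j$, Poincar\'e's inequality gives $\|\sigma-p_j\|_{H^2(2B_j)}\lesssim\delta_j$ in the metric $\ell_j^{-2}g_0$. H\"older's inequality gives $|\nabla p_j|+|\nabla p_j|^2\lesssim\delta_j\ell_j^{-2}$, and higher derivatives of $p_j$ are bounded by a constant times its slope. If two good balls meet, $p_j-p_{j'}$ is therefore $O(\delta_j+\delta_{j'})$ on their intersection, in every rescaled $C^n$ norm. For all $j$, the function $p_j+\ln\ell_j$ is bounded in these norms. Together with (\ref{count}) this yields, for $n\ge2$,
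\begin{equation}
e^{-\eta}\approx\ell,\qquad
|\nabla\eta|+|\nabla\eta|^2+\ell^{n-2}|\nabla^n\eta|\lesssim f\lesssim\ell^{-2},\qquad
\int f^2dx\lesssim E . \label{eta}
\end{equation}
In particular $h$ has bounded geometry with universal constants. We now fix $m$ so that (\ref{Gt}) holds.

The definition of $\ell$ gives $\int_Bu^4dv_h\lesssim1$. Moreover,
\begin{equation}
\sum_Be_B\lesssim E . \label{sume}
\end{equation}
Indeed, by (\ref{eta}) a bad ball $B_j$ contributes $O(1+E_j)$. Outside the bad balls, $\tau=\sum\chi_j(\sigma-p_j)$ is a convex combination over good $j$. The Sobolev and Trudinger inequalities then bound the contribution of each good $B_j$ by $CE_j$.

\medskip
\emph{The third step is the deformation of $h$.} Put
\[
J[\xi]=\Gamma_m[e^{2\xi}g_0]-\av{\gamma(\xi)},\qquad F=\cM f .
\]
The functional $J$ vanishes on constants, and its gradient is $\Theta[\xi]-\gamma'(\xi)/\omega$. We shall show that
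\begin{equation}
|\Theta[\eta]-\gamma'(\eta)/\omega|\lesssim\ell^{-2}F,\qquad
|J[\eta]|\lesssim\int F^2dx\lesssim E . \label{J}
\end{equation}

We need two local estimates for $\Theta$. Fix a point $x$ and a scale $s\lesssim1$ with $L=se^{\xi(x)}\gtrsim1$, and write $z(y)=1+d(x,y)/s$. Let $n_0$ be a fixed large integer. Call $\xi$ \emph{regular} on a ball if $s^n|\nabla^n(\xi-\xi(x))|\lesssim1$ there for $0\le n\le n_0$. If $\xi$ is regular on $B(x,s/4)$, then
\begin{equation}
|\Theta[\xi](x)|\lesssim s^{-4}L^{-2}. \label{L1}
\end{equation}
Suppose next that $\xi$ and $\xi'$ are regular on $B(x,\varrho s)$ with $\varrho\ge1$, agree at $x$, and satisfy $s^n|\nabla^n(\xi-\xi')|\lesssim\delta z^7$ on that ball for $0\le n\le n_0$. Then
\begin{equation}
|\Theta[\xi](x)-\Theta[\xi'](x)|\lesssim s^{-4}L^{-2}(\delta+e^{-c\varrho}). \label{L2}
\end{equation}

To see this, divide the metric by $L^2$. Then $\Theta(x)=s^{-4}\cT(x)$, with mass $mL$ in (\ref{T}). The bound $|k|\lesssim t$ holds for $t\le1$ by the short-time expansion, and for $t\ge1$ because the trace of the diagonal heat kernel decreases. This gives (\ref{L1}).

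For (\ref{L2}), cut off $\xi-\xi(x)$ and $\xi'-\xi(x)$ outside $B(x,\varrho s/2)$. This changes $k$ by $O(e^{-c\varrho^2/t})$ and $\cT$ by $O(e^{-cL\varrho})$. Join the two resulting functions by a segment. The metrics on it have bounded geometry and are uniformly equivalent to $s^{-2}g_0$. The derivative of $k(t,x)$ along the segment is $O(\delta\,t(1+t)^C)$. For $t\le1$ and the part of the variation supported in $z\le2$, this is the differentiated short-time expansion. In the other cases it follows from Duhamel's formula and the Gaussian bounds, with the derivatives placed on the factor of longer time. Integration in $t$ gives (\ref{L2}).

We deform $\eta$ by averaging the positive function $w=e^{-\eta/2}\approx\ell^{1/2}$. Let $\Pi_t$ be the operator with $\Pi_t1=1$ and kernel proportional to $(1+|x-y|^2/t^2)^{-n_0-4}$, where $|x-y|$ is the chordal distance. Set
\[
w_t=\Pi_tw,\qquad\eta_t=-2\ln w_t .
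\]
This path joins $\eta$ at $t=0$ to a constant at $t=\infty$. Since $\Pi_t$ commutes with rotations, derivatives can be moved between the kernel and $w$ by means of Killing fields. For $t\le1$ the kernel satisfies
\begin{equation}
t^n|\nabla^n\Pi_t|+|t\partial_t\Pi_t|\lesssim\Pi_t,\qquad
t^{-n}\Pi_t\lesssim s^{-n}\Pi_s\quad\text{if }t\le s\lesssim d,\ n\le n_0 . \label{Pi}
\end{equation}

Fix $x$ and $t\le1$. Abbreviate $\ell=\ell(x)$ and $F=F(x)$, and put
\[
s=\max(t,\ell),\qquad L=s/w_t(x)^2,\qquad\delta=L^{1/2}s^2F .
\]
The Lipschitz property gives $w(y)\lesssim(sz)^{1/2}$, so $L\gtrsim1$. By (\ref{eta}), $|\nabla w|+|\nabla^2w|\lesssim wf$. Taylor's formula then bounds the mean of $|w(y)-w(x)-\nabla w(x)\cdot y|$ over $B(x,d)$ by $C(s+d)^{1/2}d^2F$. The linear term averages to zero. Summation over dyadic annuli gives $|w_t-w|+|t\partial_tw_t|\lesssim s^{1/2}t^2F$ at $x$. With (\ref{Pi}) we obtain
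\begin{equation}
|t\partial_t\eta_t(x)|\lesssim L^{1/2}\min(1,t^2F),\qquad
L^{-1}\lesssim\ell/s+\min(1,t^2F). \label{vel}
\end{equation}
We claim also that
\begin{equation}
|\Theta[\eta_t](x)-\gamma'(\eta_t(x))/\omega|\lesssim s^{-4}L^{-2}\min(1,\delta). \label{grad}
\end{equation}

First, $\eta_t$ is regular on $B(x,s/4)$. For $t\ge\ell$ this follows from the first bound in (\ref{Pi}) and the positivity of $w$. For $t<\ell$ we have $w_t\approx s^{1/2}$ on that ball. Split $w$ with a cutoff equal to one on $B(x,s/2)$ and supported in $B(x,3s/4)$. Differentiate the near part using (\ref{eta}) and the far part using (\ref{Pi}). Thus (\ref{L1}) and the bound on $\gamma'$ prove (\ref{grad}) unless $\delta$ is small.

Let $\delta$ be small and put $\varrho=\delta^{-1/20}$. On $B(x,\varrho s)$ we have
\begin{equation}
s^n|\nabla^nw_t|\lesssim z^5s^{5/2}F=z^5\delta\,w_t(x),\qquad2\le n\le n_0 . \label{wt}
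\end{equation}
For $t\ge\ell$, put two derivatives on $w$ and the others on the kernel, and use $\Pi_s(wf)\lesssim z^5s^{1/2}F$.

For $t<\ell$ we first check that $\ell(y)\approx s$ on $B(x,3\varrho s)$. By its definition, $f(y)$ is bounded by a constant times its mean over $B(y,\ell(y))$. As long as $|\eta(y)-\eta(x)|\le1$ we therefore have $f(y)\lesssim z^4F$ and $s|\nabla\eta|\lesssim z^2\delta^{1/2}$. Along a geodesic of length $3\varrho s$ this allows $\eta$ to change only by $O(\varrho^3\delta^{1/2})$, which is small. So the condition never fails. Now split the second derivatives of $w$ with a cutoff on $B(y,s)$. Estimate the near part by (\ref{eta}) and the far part by (\ref{Pi}). This proves (\ref{wt}).

The gradient $b=\nabla\eta_t(x)$ obeys $|b|+|b|^2\lesssim\Pi_t(wf)(x)/w_t(x)\lesssim\delta/s^2$, by the Cauchy--Schwarz inequality. With (\ref{wt}) it follows that $w_t\approx w_t(x)$ on $B(x,\varrho s)$, that $\eta_t$ is regular there, and that $s^n|\nabla^n\eta_t|\lesssim z^5\delta$ for $n\ge2$. We compare $\eta_t$ with
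\[
\xi'(y)=\eta_t(x)-\ln\left[1-b\cdot y+\tfrac12|b|^2(1-x\cdot y)\right].
\]
This is the conformal factor of a round metric of radius $e^{\eta_t(x)}$, so $\Theta[\xi'](x)=\gamma'(\eta_t(x))/\omega$. It has the same value and gradient as $\eta_t$ at $x$. It is regular on the ball, with $s^n|\nabla^n\xi'|\lesssim\delta$ for $n\ge2$. Hence (\ref{L2}) applies, and since $e^{-c\varrho}\lesssim\delta$ it gives (\ref{grad}).

The limit $t\to0$ of (\ref{grad}) is the first part of (\ref{J}). By (\ref{vel}) and (\ref{grad}), the point $x$ contributes to $t\partial_tJ[\eta_t]$ at most a constant times
\[
F^2t^2/\ell^2\quad(t<\ell),\qquad
F^2\ell/t+t^{-4}\min(1,t^2F)^3\quad(t\ge\ell).
\]
Each term integrates with $dt/t$ to $O(F^2)$. For $t\ge1$ the kernel is comparable to $\Pi_1$ and has bounded derivatives, while $|t\partial_t\Pi_t|\lesssim t^{-2}\Pi_t$. The estimates for $t=1$ then apply and give a contribution $O(t^{-2}F^2)$. Since $\cM$ is bounded on $L^2$, (\ref{J}) follows.

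\medskip
We can now prove (\ref{A}). By (\ref{a2}) and (\ref{eta}), $a_2[h]e^{4\eta}=a/\omega+O(\ell^{-2}f)$. By (\ref{G0}), $\Gamma_0[g]-\Gamma_0[h]=a\av\tau+O(E)$. Also $\int|u-1|\ell^{-2}F\,dx\lesssim E$, by Cauchy--Schwarz and (\ref{sume}). Inserting these facts and (\ref{J}) in (\ref{comp}) gives
\begin{align*}
J[\sigma]&\ge\big\langle(\gamma'(\eta)-a)(u-1-\tau)-[\gamma(\eta+\tau)-\gamma(\eta)-\gamma'(\eta)\tau]\big\rangle-CE\\
&\ge-C\av{u-1-\tau}-CE .
\end{align*}
The last line uses the bounds on $\gamma'$ and $\gamma''$, and $\min(\tau^2,|\tau|)\lesssim e^\tau-1-\tau$.

We check that $\av{u-1-\tau}\lesssim E$, noting that $dx\lesssim dv_h$. If no index is bad, then $\int\tau^2dv_h\lesssim E$, and $u-1-\tau\lesssim\tau^2+(u^2-1)^2$ suffices. If some index is bad, then $E\gtrsim1$ by (\ref{count}). In that case (\ref{sume}) gives $\av u\lesssim E$ and $\Vol h\le2\Vol g+CE$. Jensen's inequality and (\ref{Bec}) then give
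\[
-\av\tau\le\tfrac14\ln(\Vol h/\Vol g)+CE\lesssim E .
\]
Thus $J[\sigma]\ge-CE$. Finally, $|\av{\gamma(\sigma)}-\gamma(\ln r)|\lesssim\av{(\sigma-\av\sigma)^2}+|\ln r-\av\sigma|\lesssim E$. Hence $\wh\Gamma_m\ge-CE$, which is (\ref{A}) by (\ref{E}).

We turn to the vacuum. At fixed volume,
\[
\wh S/N=Z\mathcal Y+\beta\cR+\wh\Gamma_m+q\wh\Gamma_0 .
\]
Cases (i) and (ii) follow at once from (\ref{A}) and (\ref{B}). For case (iii) we show that $\wh\Gamma_0\lesssim\cR$ when $\cR$ is small.

Set $r=1$ and $\rho=e^\sigma$. The Bianchi--Egnell theorem \cite{BE} bounds the squared $H^1$ distance to the Sobolev extremals by a constant times $\mathcal Y$. After a M\"obius transformation, (\ref{R}) therefore gives $\|\rho-1\|_{H^1}^2\lesssim\cR$. The potential
\[
V=-\Delta\rho/\rho=\tfrac16(R-12)\rho^2+2(\rho^2-1)
\]
then has $\|V\|_2^2\lesssim\cR$. The map $\xi\mapsto(-\Delta)^{-1}(V+|\nabla\xi|^2-\av{V+|\nabla\xi|^2})$ is a contraction on a small ball of mean-zero functions in $H^2$. Its fixed point has $\|\xi\|_{H^2}^2\lesssim\cR$. Both $e^\xi$ and $\rho$ are positive eigenfunctions of $-\Delta-V$, so they are proportional. Thus $\wh\Gamma_0\lesssim E\lesssim\cR$.

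Now (\ref{B}) implies $\wh\Gamma_m\ge-\min(K\wh\Gamma_0,K^4)$. Use the first bound when $\cR$ is small and the second otherwise. This gives $\wh\Gamma_m\ge-C(K+K^4)\cR$ for every $\sigma$. Since $\cR$ vanishes only for round metrics, (iii) holds for $\beta>C(K+K^4)$, and the theorem is proved. By (\ref{R}), all three cases extend to $Z<0$ if $\beta$ is replaced by $\beta+Zr^2/24$ in their hypotheses.

\medskip
The effective potential can now be read off. Under the hypotheses of the theorem,
\begin{equation}
\frac1N\min S=\lambda\omega r^4+32\pi^2Zr^2+qa\ln r+\gamma(\ln r)+\text{const}. \label{pot}
\end{equation}
The function $\gamma$ is a standard round-sphere quantity. On the unit sphere $D^2$ has eigenvalues $n^2$ with multiplicities $\frac43(n^3-n)$, and $\gamma'(\ln r)=\theta(mr)$ with
\begin{equation}
\theta(x)=\frac{11}{90}+\frac{x^2}9-\frac43x^2(1+x^2)\left[\operatorname{Re}\Psi(1+ix)-\ln x\right], \label{theta}
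\end{equation}
where $\Psi$ is the digamma function. To check this, divide both (\ref{theta}) and the expression from (\ref{T}) by $x^2$. The two results have the same second derivative in $x^2$, and both vanish at infinity. For large $x$, $\theta(x)=-31/(1890x^2)+O(x^{-4})$.

The effective cosmological term is the derivative of (\ref{pot}) with respect to the volume,
\begin{equation}
\lambda_{\rm eff}(r)=\lambda+\frac{6Z}{r^2}+\frac{3}{32\pi^2r^4}\left[\frac{11q}{90}+\theta(mr)\right]. \label{leff}
\end{equation}
The condition $\lambda_{\rm eff}(r)=0$ is the covariant replacement for the gap equation of Ref.~\cite{EO}. In case (i), formula (\ref{leff}) holds at every volume, with all inhomogeneous conformal factors admitted. It tends to $\lambda$ as $r\to\infty$, with only power corrections, whereas logarithmic screening at the scale $1/r$ would make it decay like $1/\ln r$.

Identity (\ref{Weyl}) shows where the logarithm goes. For constant $M$ in flat space, the Yukawa potential contains $-M^4\ln M/8\pi^2$. The local term $M^4\tau/8\pi^2$ turns this into $-M^4\ln m/8\pi^2$, which is a pure volume term. The idea that the cutoff should scale with the conformal factor in this way is an old one \cite{ETG}. What the theorem adds is that no inhomogeneous configuration can bring the screening back.

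To conclude, we have bounded the massive Dirac determinant over the whole conformal class of $S^4$, uniformly in the mass and the volume, and have determined the large-$N$ vacuum in three ranges of the couplings. The constant $C_0$ is universal, but we have not evaluated it. For $q=0$ our threshold on the $R^2$ coupling depends on $mr$, so the absence of screening at infinite volume is proved only for $q>C_0$. Whether $C_0$ can be taken to be zero remains open. Loops of the conformal factor, on which the mechanisms of Refs.~\cite{AM,Pol} rely, are of relative order $1/N$ for the action (\ref{S}) and are not treated here.

\end{document}
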